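\documentclass{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\om}{\Omega}
\newcommand{\os}{{\Omega_s(t)}}
\newcommand{\oes}{{\Omega^\eta_s(t)}}
\newcommand{\of}{{\Omega_f(t)}}
\newcommand{\ue}{u_\eta}
\newcommand{\ues}{u_{\eta,s}}
\newcommand{\re}{\rho_\eta}
\newcommand{\He}{H_\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short convergence proof for the velocity penalization of a rigid body in a three-dimensional incompressible viscous fluid}
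\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bost, Cottet and Maitre on the convergence of their penalization method for a free rigid body in an incompressible fluid. The main point is that a divergence-free field which vanishes on the wall and is rigid in the body is determined by its vorticity in the fluid. Strong convergence of the velocity then follows from Rellich's theorem at fixed time, using only smooth test functions supported in the fluid. The density is handled by a direct estimate, and the test functions of the limit problem by an explicit change of variables.
\end{abstract}

\section{Introduction}

This paper deals with the convergence of a penalization method for the coupled motion of a rigid body and a viscous incompressible fluid in three dimensions. The method treats fluid and solid as one flow of variable density. Inside the body, a term of size $1/\eta$ drives the velocity towards its rigid part, and this rigid part moves the body. Such a penalization was analyzed by Angot, Bruneau and Fabrie \cite{ABF} for a given obstacle. For a free body it was used in computations in \cite{CC}, and Bost, Cottet and Maitre \cite{BCM} proved that it converges to a weak solution as $\eta\to0$.

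The difficulty is the strong convergence of the velocity, because the penalization term is large on a set which moves. Fujita and Sauer \cite{FS} treated prescribed moving domains by cutting time into short intervals. For free bodies, San Mart\'{\i}n, Starovoitov and Tucsnak \cite{SST} combined such a cutting with projections onto fields that are rigid in a neighbourhood of the body. The proof in \cite{BCM} follows them. It needs projections in fractional Sobolev spaces, $H^2$ estimates for auxiliary Stokes problems, inequalities in thin layers and the Aubin--Simon lemma. It also invokes the stability theorem of DiPerna and Lions \cite{DL} and a density result from \cite{SST}. Two other approaches are close to ours in that they test the equations inside the fluid only. Feireisl \cite{Fe} passes to the limit in the convective term through a local decomposition of the pressure. Moussa \cite{Mo} proves a compactness theorem for divergence-free fields vanishing outside a given moving domain.

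The proof below uses none of these results. The penalization term disappears when the equation is tested with the curl of a field supported in the fluid, so the vorticity in the fluid converges weakly at almost every time. This information identifies the whole velocity, in the body as well, because the vorticity of a field vanishing on the wall has mean zero (Lemma \ref{vort}). To our knowledge this remark has not been used before for this purpose. The passage from fixed times to $L^2$ convergence is a form of the classical Ehrling--Lions argument, in the spirit of the tightness criteria of Rossi and Savar\'e \cite{RS}. The test functions are approximated with the Piola transform, a standard tool for moving domains (see e.g.\ \cite{LR}).

Section 2 describes the two problems and states the theorem, and section 3 contains its proof. Section 4 compares the result with that of \cite{BCM}. The appendix justifies the energy identity, which \cite{BCM} obtains by a formal computation. It is not needed for solutions in the sense of Leray.

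\section{Weak formulation and penalized problem}

Let $\om\subset\R^3$ be a bounded Lipschitz domain and $Q=\om\times]0,T[$. The body initially occupies a non-empty connected open set $\om_s^0\subset\om$ of class $C^1$, at distance $d_0>0$ from $\partial\om$. (Class $C^2$ is used in \cite{BCM}.) The densities $\rho_s,\rho_f$ and the viscosity $\mu$ are positive constants, and the force $g$ belongs to $L^2(Q)$. We write $H^0$ for the characteristic function of $\om_s^0$, and $\rho^0=\rho_f+(\rho_s-\rho_f)H^0$.

\subsection{Weak formulation}

Let $D(u)$ be the symmetric part of $\nabla u$, and let $\cR=\{x\mapsto a+b\times x:\ a,b\in\R^3\}$ be the space of rigid fields. A field is \emph{rigid in} a set if it coincides there with an element of $\cR$. If the body occupies $\os$ at time $t$, we put $\of=\om\setminus\overline{\os}$ and
\begin{gather*}
\cV=\{v\in H^1_0(\om):\dv v=0\},\qquad
\cH=\{v\in L^2(\om):\dv v=0,\ v\cdot n=0\text{ on }\partial\om\},\\
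\cK(t)=\{v\in\cV: v\text{ is rigid in }\os\},\qquad
\cT=\{\xi\in H^1(Q)\cap L^2(0,T;\cK(t)):\xi(T)=0\}.
\end{gather*}
We also set
$$
\Lambda(\rho,u;\xi)=\int_0^T\Big(\int_\om\big[\rho u\cdot\partial_t\xi+(\rho u\otimes u-2\mu D(u)):D(\xi)+\rho g\cdot\xi\big]\,dx\Big)dt .
$$
Given $u^0\in\cK(0)$, a \emph{weak solution} is a triple $(\rho,u,H)$ such that
\begin{equation}\label{W1}
\begin{cases}
u\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV),\qquad \rho,H\in C([0,T];L^q(\om))\ \text{ for } 1\le q<\infty,\\
H(t)\text{ is the characteristic function of }\os,\qquad u(t)\in\cK(t)\ \text{ for a.e. }t,
\end{cases}
\end{equation}
and such that, for all $\xi\in\cT$ and all $\psi\in C^1(\overline Q)$ with $\psi(T)=0$,
\begin{gather}
\Lambda(\rho,u;\xi)+\int_\om\rho^0u^0\cdot\xi(0)\,dx=0,\label{W2}\\
\int_Q\rho\,(\partial_t\psi+u\cdot\nabla\psi)+\int_\om\rho^0\psi(0)=0,\qquad
\int_Q H(\partial_t\psi+u\cdot\nabla\psi)+\int_\om H^0\psi(0)=0.\label{W3}
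\end{gather}
Replacing $\xi$ by $\alpha(t)\xi$ with $\alpha(T)=0$, one sees that (\ref{W2}) is the equation of \cite{BCM} for $\frac{d}{dt}\int_\om\rho u\cdot\xi$, for every $\xi\in H^1(Q)\cap L^2(0,T;\cK(t))$, together with the initial condition.\footnote{We correct two misprints of \cite{BCM}. The tensor $\rho u\otimes u$ is printed $\rho(u\cdot\nabla)u$ in the weak formulation, and the factor $1/M_\eta$ is missing from the centre of mass below. The proofs there use the correct expressions.}

\subsection{Penalized problem}

For $\eta>0$, problem $(P_\eta)$ reads
\begin{gather}
\partial_t(\re\ue)+\dv(\re\ue\otimes\ue)-2\mu\dv D(\ue)+\nabla p_\eta+\frac1\eta\re\He(\ue-\ues)=\re g,\label{P1}\\
\dv\ue=0,\qquad \partial_t\re+\ue\cdot\nabla\re=0,\qquad\partial_t\He+\ues\cdot\nabla\He=0,\label{P2}\\
\ues=\frac1{M_\eta}\int_\om\re\He\ue\,dx+\Big(J_\eta^{-1}\int_\om\re\He\,r_\eta\times\ue\,dx\Big)\times r_\eta,\label{P3}
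\end{gather}
with $\ue=0$ on $\partial\om$ and initial data $(\rho^0,\ue^0,H^0)$. Here
$$
M_\eta=\int_\om\re\He\,dx,\qquad r_\eta=x-\frac1{M_\eta}\int_\om\re\He\,x\,dx,\qquad
J_\eta=\int_\om\re\He(|r_\eta|^2\I-r_\eta\otimes r_\eta)\,dx .
$$
These equations are understood as follows.

The velocity $\ue$ belongs to $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$, and
\begin{equation}\label{mom}
\Lambda(\re,\ue;\xi)+\int_\om\rho^0\ue^0\cdot\xi(0)\,dx=\frac1\eta\int_Q\re\He(\ue-\ues)\cdot\xi
\end{equation}
for all $\xi\in H^1(0,T;\cV)$ with $\xi(T)=0$.

The density $\re\in L^\infty(Q)$ solves its equation in the sense of (\ref{W3}). A bounded solution of a transport equation whose field lies in $L^2(0,T;\cV)$ is continuous in time with values in $L^q(\om)$, $q<\infty$, and stays between the bounds of its initial value \cite[Section II]{DL}. Thus $\re$ lies between $\rho_s$ and $\rho_f$.

The equation for $\He$ is solved in $\R^3$ by characteristics. The flow $X_\eta(t)$ of $\ues$ is a rigid displacement, and $\He(t)$ is the characteristic function of $\oes=X_\eta(t)\om_s^0$. As in \cite{BCM}, we consider times at which $\oes\subset\om$.

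Finally, for a.e.\ $t$,
\begin{equation}\label{energy}
\frac12\int_\om\re|\ue|^2(t)+\int_0^t\!\!\int_\om\Big[2\mu|D(\ue)|^2+\frac1\eta\re\He(\ue-\ues)\cdot\ue\Big]
\le\frac12\int_\om\rho^0|\ue^0|^2+\int_0^t\!\!\int_\om\re g\cdot\ue .
\end{equation}
This is Leray's energy inequality. It does not restrict the class of solutions considered in \cite{BCM}: there $p_\eta\in L^2(Q)$, and (\ref{energy}) is then an identity by Lemma \ref{enid}.

\begin{theorem}\label{main}
Let $\eta$ run through a sequence tending to $0$, let $\ue^0\rightharpoonup u^0$ in $L^2(\om)$, and let $(\re,\ue,\He)$ solve $(P_\eta)$ on $[0,T]$. Then, along a subsequence,
\begin{gather*}
\re\to\rho,\quad\He\to H\quad\text{strongly in }C([0,T];L^q(\om))\text{ for all }1\le q<\infty,\\
\ue\to u\quad\text{strongly in }L^2(Q),\text{ weakly in }L^2(0,T;H^1_0(\om)),\text{ weakly* in }L^\infty(0,T;L^2(\om)),
\end{gather*}
where $H(t)$ is the characteristic function of a rigid displacement $\os$ of $\om_s^0$. If $\os$ does not touch $\partial\om$ for $t\in[0,T]$, then $(\rho,u,H)$ is a weak solution, that is, it satisfies (\ref{W1})--(\ref{W3}).

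The penalized bodies and their limit move at a speed bounded by a constant $U$ which depends only on the data. In particular no contact occurs if $T<d_0/U$.
\end{theorem}

The proof in \cite{BCM} is written for $T=d_0/2U$, which is covered by the last assertion.

\section{Proof of Theorem \ref{main}}

Throughout, $\|\cdot\|$ is the norm of $L^2(\om)$ and $C$ is a constant independent of $\eta$ and $t$. We start, as in \cite{BCM}, from the fact that $\ues$ is an orthogonal projection of $\ue$.

\begin{lemma}\label{proj}
For a.e.\ $t$ and every $z\in\cR$, we have $\int_\om\re\He(\ue-\ues)\cdot z\,dx=0$.
\end{lemma}
\begin{proof}
Write $\ues=V+\omega\times r_\eta$ and $z=a+b\times r_\eta$. Since $\int_\om\re\He r_\eta=0$, we have $\int_\om\re\He\ues\cdot z=M_\eta V\cdot a+J_\eta\omega\cdot b$. By (\ref{P3}) this equals $\int_\om\re\He\ue\cdot z$.
\end{proof}

\subsection{Energy estimates and limit of the rigid motion}

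By Lemma \ref{proj}, the penalization term in (\ref{energy}) can be replaced by $\frac1\eta\re\He|\ue-\ues|^2$. Moreover $2\|D(v)\|^2=\|\nabla v\|^2$ on $\cV$. Absorbing the force term with the inequalities of Poincar\'e and Young, we get
\begin{equation}\label{est}
\operatorname*{ess\,sup}_{t}\|\ue(t)\|^2+\int_0^TE_\eta(t)\,dt\le C,\qquad\text{where }
E_\eta=\|\nabla\ue\|^2+\frac1\eta\|\He(\ue-\ues)\|^2 .
\end{equation}

The set $\oes$ contains a ball $B$ of fixed radius. The $L^2(B)$ norm is a norm on the finite-dimensional space $\cR$, uniformly in the position of $B\subset\om$. Hence, by Lemma \ref{proj},
$$
\|\ues(t)\|_{W^{1,\infty}(\om)}\le C\|\ues(t)\|_{L^2(B)}\le C\|\ue(t)\|\le U .
$$
This bound holds for as long as the body stays in $\om$, so the body cannot reach the wall before time $d_0/U$.

Write $X_\eta(t)y=a_\eta(t)+R_\eta(t)y$ with $R_\eta(t)\in SO(3)$. The functions $a_\eta$ and $R_\eta$ are uniformly Lipschitz. By Ascoli's theorem and (\ref{est}) we may extract a subsequence, fixed from now on, such that:
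\begin{itemize}
\item $a_\eta\to a$ and $R_\eta\to R$ uniformly on $[0,T]$;
\item $\ues\rightharpoonup u_s$ weakly* in $L^\infty(0,T;\cR)$;
\item $\ue\rightharpoonup u$ weakly in $L^2(0,T;\cV)$ and weakly* in $L^\infty(0,T;\cH)$.
\end{itemize}
Put $X(t)y=a(t)+R(t)y$ and $\os=X(t)\om_s^0$, and let $H(t)$ be the characteristic function of $\os$. The motion $X$ is Lipschitz in time, and the points of $\os$ have speed at most $U$. Since rigid displacements act continuously on $L^q(\R^3)$,
\begin{equation}\label{Hcv}
\He\to H\quad\text{in }C([0,T];L^q(\om)),\qquad 1\le q<\infty .
\end{equation}
By (\ref{est}), $\He(\ue-\ues)\to0$ in $L^2(Q)$. Together with (\ref{Hcv}) this gives
\begin{equation}\label{rigid}
Hu=Hu_s,\qquad\text{so that }u(t)\in\cK(t)\text{ for a.e. }t .
\end{equation}

\subsection{Strong convergence of $\re$}

The functions $\re$ and $\He$ are carried by velocities which almost agree in the body. This allows us to compare them directly.

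\begin{lemma}\label{dens}
Let $\rho=\rho_f+(\rho_s-\rho_f)H$. Then $\re\to\rho$ in $C([0,T];L^q(\om))$ for $1\le q<\infty$.
\end{lemma}
\begin{proof}
If $\rho_s=\rho_f$, then $\re$ is constant. Otherwise, $\theta_\eta=(\re-\rho_f)/(\rho_s-\rho_f)$ takes values in $[0,1]$ and is transported by $\ue$, with $\theta_\eta(0)=H^0$. In particular $\int_\om\theta_\eta(t)=|\om_s^0|=\int_\om\He(t)$.

Take $\varphi\in C_c^\infty(\om_s^0)$ with $0\le\varphi\le1$, and set $\psi(x,t)=\varphi(X_\eta(t)^{-1}x)$. This function is Lipschitz, hence admissible in the transport equation. It satisfies $0\le\psi\le\He$ and $\partial_t\psi+\ues\cdot\nabla\psi=0$. By (\ref{est}), for all $t$,
$$
\int_\om\theta_\eta\He(t)\ge\int_\om\theta_\eta\psi(t)
=\int_\om\varphi+\int_0^t\!\!\int_\om\theta_\eta\He(\ue-\ues)\cdot\nabla\psi
\ge\int_\om\varphi-C\sqrt\eta\,\|\nabla\varphi\| .
$$
Since $|\theta_\eta-\He|=\theta_\eta+\He-2\theta_\eta\He$, it follows that
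\begin{equation}\label{rate}
\sup_t\int_\om|\theta_\eta-\He|\,dx\le2\int_{\om_s^0}(1-\varphi)\,dx+C\sqrt\eta\,\|\nabla\varphi\| .
\end{equation}
Let $\eta\to0$, and then let $\varphi$ increase to $H^0$. With (\ref{Hcv}) we obtain the lemma for $q=1$. The other exponents follow because $\re$ is bounded.
\end{proof}

As a consequence, $\re\ue\rightharpoonup\rho u$ weakly in $L^2(Q)$.

\subsection{Strong convergence of $\ue$}

The argument rests on two lemmas. The first shows that an element of $\cK(t)$ is determined by its vorticity in the fluid.

\begin{lemma}\label{vort}
If $w\in\cK(t)$ and $\curl w=0$ in $\of$, then $w=0$.
\end{lemma}
\begin{proof}
Let $w=a+b\times x$ in $\os$. As $\partial\os$ has measure zero, $\curl w=2b\,H(t)$ a.e.\ in $\om$. Since $w\in H^1_0(\om)$,
$$
0=\int_\om\curl w\,dx=2b\,|\om_s^0| .
$$
Thus $\curl w=0$ in all of $\om$, and $\|\nabla w\|^2=\|\curl w\|^2+\|\dv w\|^2=0$.
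\end{proof}

The second is the only use of the momentum equation in this subsection.

\begin{lemma}\label{point}
For a.e.\ $t$, and for every vector field $\psi\in C_c^\infty(\of)$,
$$
\int_\om(\re\ue)(t)\cdot\curl\psi\,dx\longrightarrow\int_\om(\rho u)(t)\cdot\curl\psi\,dx .
$$
\end{lemma}
\begin{proof}
Let $t\in]0,T[$ be a Lebesgue point of $\rho u$ and of all the $\re\ue$, viewed as functions of time with values in $L^2(\om)$. Almost every $t$ has this property. Put $\phi=\curl\psi$. Since $X_\eta\to X$ uniformly, there is an open interval $I\ni t$ such that the support of $\phi$ does not meet $\om_s^\eta(\tau)$ for $\tau\in I$ and $\eta$ small. By (\ref{mom}), the function $m_\eta=\int_\om\re\ue\cdot\phi\,dx$ then satisfies
$$
m_\eta'=\int_\om\big[(\re\ue\otimes\ue-2\mu D(\ue)):D(\phi)+\re g\cdot\phi\big]\,dx\qquad\text{in }\mathcal D'(I).
$$
As $\phi$ is smooth, (\ref{est}) shows that $m_\eta$ is bounded in $H^1(I)$. It therefore converges weakly in $H^1(I)$ to $m=\int_\om\rho u\cdot\phi\,dx$, and the continuous representatives converge pointwise. At the Lebesgue point $t$, their values are the integrals in the statement.
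\end{proof}

We now fix a time $t$ at which Lemma \ref{point} holds, $u(t)\in\cK(t)$, $\ue(t)\in\cV$, and $\ue(t)$ and $\ues(t)$ are bounded in $L^2(\om)$ and $\cR$ respectively. This excludes only a null set. We claim that
\begin{equation}\label{claim}
\ue(t)\to u(t)\text{ in }L^2(\om)\text{ along any subsequence on which }E_\eta(t)\text{ is bounded.}
\end{equation}
By Rellich's theorem such a subsequence is relatively compact in $L^2(\om)$, so it suffices to identify its limit points. Suppose that $\ue(t)\to v$ in $L^2(\om)$. Then $v\in\cV$, and we may assume that $\ues(t)\to z$ in $\cR$. Since $\|\He(\ue-\ues)(t)\|^2\le\eta E_\eta(t)\to0$, we get from (\ref{Hcv}) that $v=z$ in $\os$. Hence $w=v-u(t)$ belongs to $\cK(t)$. Next, $\re(t)\to\rho(t)$ in $L^2(\om)$ and $\rho(t)=\rho_f$ in $\of$. Lemma \ref{point} thus gives
$$
\rho_f\int_\om w\cdot\curl\psi\,dx=0\qquad\text{for all }\psi\in C_c^\infty(\of).
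$$
This means that $\curl w=0$ in $\of$. By Lemma \ref{vort}, $w=0$, which proves (\ref{claim}).

To conclude, let $\eps>0$ and consider the uniformly bounded functions
$$
f_\eta(t)=\big(\|\ue(t)-u(t)\|^2-\eps E_\eta(t)\big)^+ .
$$
They tend to $0$ for a.e.\ $t$. Indeed, along a subsequence on which $f_\eta(t)>0$ we have $E_\eta(t)\le C/\eps$, so that (\ref{claim}) applies. By dominated convergence and (\ref{est}),
$$
\limsup_{\eta\to0}\int_0^T\|\ue-u\|^2\,dt\le\limsup_{\eta\to0}\int_0^T(f_\eta+\eps E_\eta)\,dt\le C\eps .
$$
Since $\eps$ is arbitrary, $\ue\to u$ strongly in $L^2(Q)$.

\subsection{Passing to the limit in the equations}

All the convergences of the theorem are now proved, and so is (\ref{W1}). The two transport equations in (\ref{P2}) pass to the limit, since $\re\ue\rightharpoonup\rho u$ and $\He\ues\rightharpoonup Hu_s=Hu$. This gives (\ref{W3}).

It remains to prove (\ref{W2}). We now use the assumption that $d=\min_t\dist(\os,\partial\om)$ is positive. Put $\om_{s,\sigma}(t)=\{x:\dist(x,\os)<\sigma\}$. Let $\cT_0\subset\cT$ consist of the fields $\xi\in H^1(0,T;\cV)$ with $\xi(T)=0$ for which there is $\sigma\in]0,d[$ such that $\xi(t)$ is rigid in $\om_{s,\sigma}(t)$ for all $t$.

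\begin{lemma}\label{test}
The space $\cT_0$ is dense in $\cT$ for the norm of $H^1(Q)$.
\end{lemma}
\begin{proof}
Let $\xi\in\cT$, and let $\xi_s(t)\in\cR$ be the field equal to $\xi(t)$ in $\os$. For $t$ near any given time, $\os$ contains a fixed ball $B$, and $\xi_s(t)$ is the $L^2(B)$ projection of $\xi(t)$ onto $\cR$. Hence $\xi_s\in H^1(0,T;\cR)$ and $\xi_s(T)=0$. The field $\zeta=\xi-\xi_s\in H^1(Q)$ is divergence-free and vanishes in the body. We enlarge the set where it vanishes.

Choose a smooth vector field $N_0$, supported within distance $d/2$ of $\partial\om_s^0$, whose outward normal component on $\partial\om_s^0$ is positive. For small $\delta>0$, the map $\mathrm{id}-\delta N_0$ is a diffeomorphism of $\R^3$ sending $\overline{\om_s^0}$ into $\om_s^0$. By compactness it sends $\om_{s,\sigma}(0)$ into $\om_s^0$ for some $\sigma=\sigma(\delta)\in]0,d[$. We carry this map along with the body, and set
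$$
\Phi_\delta(x,t)=x-\delta R(t)N_0(X(t)^{-1}x),\qquad
\xi_\delta(x,t)=\xi_s(x,t)+\adj(\nabla\Phi_\delta(x,t))\,\zeta(\Phi_\delta(x,t),t),
$$
where $\adj A=(\det A)A^{-1}$. Then $\Phi_\delta(\cdot,t)$ is a diffeomorphism of $\om$ which is the identity near $\partial\om$ and sends $\om_{s,\sigma}(t)$ into $\os$. Thus $\xi_\delta=\xi$ near $\partial\om$, $\xi_\delta=\xi_s$ in $\om_{s,\sigma}(t)$, and $\xi_\delta(T)=0$. By Piola's identity, $\dv\xi_\delta=\det(\nabla\Phi_\delta)\,(\dv\zeta)\circ\Phi_\delta=0$.

Since $X$ is Lipschitz in time, $\Phi_\delta\to x$ and $\adj\nabla\Phi_\delta\to\I$ in $W^{1,\infty}(Q)$. The operators $f\mapsto f(\Phi_\delta(x,t),t)$ are uniformly bounded on $L^2(Q)$. They converge to the identity on continuous functions with compact support, hence strongly on $L^2(Q)$. The chain rule now gives $\xi_\delta\to\xi$ in $H^1(Q)$.

Finally, extend $\xi_\delta$ by $0$ for $t>T$. The averages $\frac1h\int_t^{t+h}\xi_\delta(\tau)\,d\tau$ belong to $H^1(0,T;\cV)$, vanish at $t=T$, and tend to $\xi_\delta$ in $H^1(Q)$ as $h\to0$. They are rigid in $\om_{s,\sigma/2}(t)$ as soon as $Uh<\sigma/2$, so they belong to $\cT_0$.
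\end{proof}

Let $\xi\in\cT_0$. For small $\eta$ we have $\oes\subset\om_{s,\sigma}(t)$ for all $t$, so the right-hand side of (\ref{mom}) vanishes by Lemma \ref{proj}. Interpolating between $L^2(Q)$ and $L^2(0,T;L^6(\om))$, we get $\ue\to u$ in $L^2(0,T;L^4(\om))$. As $\re$ is bounded and converges in measure, $\re\ue\otimes\ue\to\rho u\otimes u$ in $L^1(0,T;L^2(\om))$, while $D(\xi)\in L^\infty(0,T;L^2(\om))$. The other terms of (\ref{mom}) pass to the limit by weak convergence. Therefore (\ref{W2}) holds on $\cT_0$.

By Lemma \ref{test}, it only remains to check that the left-hand side of (\ref{W2}) is continuous on $\cT$ for the norm of $H^1(Q)$. This is clear except for the convective term. For $\xi\in\cT$ we have $D(\xi)=0$ in the body and $\rho=\rho_f$ outside. Hence, for a.e.\ $t$,
$$
\Big|\int_\om\rho u\otimes u:D(\xi)\Big|=\rho_f\Big|\int_\om u\otimes u:\nabla\xi\Big|=\rho_f\Big|\int_\om(u\cdot\nabla)u\cdot\xi\Big|\le C\|\nabla u\|^2\|\xi\|_{L^3(\om)} .
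$$
Moreover $\xi(T)=0$, and $H^1(Q)\subset L^4(Q)$ since $Q$ has dimension four. Thus
$$
\sup_t\|\xi(t)\|_{L^3(\om)}^3\le3\int_Q|\xi|^2|\partial_t\xi|\le C\|\xi\|_{H^1(Q)}^3 .
$$
As $\|\nabla u\|^2$ is integrable in time, the convective term is continuous. Hence (\ref{W2}) holds for all $\xi\in\cT$, and Theorem \ref{main} is proved.\qed

\section{Conclusion}

We have recovered the convergence theorem of \cite{BCM}, with the same topologies and the same test functions. The only compactness theorems used, apart from weak compactness, are those of Ascoli and Rellich.

The argument gives slightly more than the original. A positive distance to the wall is needed only in Lemma \ref{test}, and the only property of $\partial\om_s^0$ used before that lemma is that it has measure zero. In particular, the strong convergence of $\ue$ persists if the limit body touches the wall. Also, taking in (\ref{rate}) a cut-off across a layer of width $\eta^{1/3}$ gives
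$$
\sup_t\|\re-\rho_f-(\rho_s-\rho_f)\He\|_{L^1(\om)}\le C\eta^{1/3},
$$
which measures the mismatch between the computed density and the computed body.

Like the theorem of \cite{BCM}, Theorem \ref{main} takes the penalized solutions as given, and it does not assert the momentum equation beyond a contact. For the existence of weak solutions, with or without collisions, we refer to \cite{DE,GLS,SST,Fe}.

\section{Appendix}

We show that (\ref{energy}) is an identity whenever (\ref{P1}) holds with $p_\eta\in L^2(Q)$. It suffices to apply the next lemma with
$$
G=2\mu D(\ue)-p_\eta\I,\qquad f=\re g-\frac1\eta\re\He(\ue-\ues).
$$
For constant density, the role of a square integrable pressure in the energy identity was observed by Kukavica \cite{Ku}. The density-weighted mollification below is also used in \cite{LS}.

\begin{lemma}\label{enid}
Let $\rho\in C([0,T];L^1(\om))$ lie between two positive constants, let $u\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$, $u^0\in L^2(\om)$ and $G,f\in L^2(Q)$. Assume that
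$$
\partial_t\rho+\dv(\rho u)=0,\qquad\partial_t(\rho u)+\dv(\rho u\otimes u)=\dv G+f
$$
in the sense of distributions, with initial values $\rho^0$ and $\rho^0u^0$. Then, for a.e.\ $t$,
$$
\frac12\int_\om\rho|u|^2(t)-\frac12\int_\om\rho^0|u^0|^2=\int_0^t\!\!\int_\om(f\cdot u-G:\nabla u).
$$
\end{lemma}
\begin{proof}
We work near the support of a function $\chi\in C_c^\infty(\om)$. Let a superscript $\eps$ denote convolution in $x$ with a standard mollifier $\kappa_\eps\ge0$, and put $v=(\rho u)^\eps/\rho^\eps$. Differentiating gives $\rho^\eps\nabla v(x)=\int\rho(y)(u(y)-v(x))\otimes\nabla\kappa_\eps(x-y)\,dy$. Since $v(x)$ is a weighted average of $u$, we obtain
$$
|v-u|(x)+\eps|\nabla v|(x)\le C\eps^{-3}\int_{|z|<\eps}|u(x+z)-u(x)|\,dz .
$$
The $L^2$ norm of the right-hand side is at most $C\eps\|\nabla u\|$. Thus, locally in space, $v$ is bounded in $L^2(0,T;H^1)$ and tends to $u$ in $L^2$, both in space-time and at a.e.\ time. Also $v(0)\to u^0$ in $L^2_{loc}$.

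The commutator lemma \cite[Lemma II.1]{DL} states that $u\cdot\nabla h^\eps-\dv(hu)^\eps\to0$ in $L^1(0,T;L^1_{loc})$ if $h\in L^\infty(0,T;L^2)$ and $u\in L^2(0,T;\cV)$. We apply it to $\rho$ and $\rho u$. With $L=\partial_t+u\cdot\nabla$, we get $L\rho^\eps=r_\eps$ and $L(\rho^\eps v)=\dv G^\eps+f^\eps+\tilde r_\eps$, where $r_\eps,\tilde r_\eps\to0$ in $L^1(0,T;L^1_{loc})$.

For $k>0$ let $\beta(v)=k^2(\sqrt{1+|v|^2/k^2}-1)$. Then $0\le\beta(v)\le\min(k|v|,|v|^2/2)$, $|\beta'(v)|\le\min(k,|v|)$, $|\beta''|\le1$ and $|\beta(v)-v\cdot\beta'(v)|\le k^2$. The chain rule gives
$$
L(\rho^\eps\beta(v))=\beta'(v)\cdot(\dv G^\eps+f^\eps+\tilde r_\eps)+(\beta(v)-v\cdot\beta'(v))\,r_\eps .
$$
Multiply by $\chi$, integrate, and let $\eps\to0$. Since $\chi\beta'(v)\rightharpoonup\chi\beta'(u)$ in $L^2(0,T;H^1_0(\om))$, we find, for a.e.\ $t$,
$$
\int_\om\chi\rho\beta(u)(t)-\int_\om\chi\rho^0\beta(u^0)=\int_0^t\!\!\int_\om\big[\rho\beta(u)\,u\cdot\nabla\chi-G:\nabla(\chi\beta'(u))+\chi f\cdot\beta'(u)\big].
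$$
Now take $0\le\chi_j\le1$ with $\chi_j=1$ at distance more than $1/j$ from $\partial\om$ and $|\nabla\chi_j|\le Cj$. By Hardy's inequality, $|u||\nabla\chi_j|\to0$ in $L^2(Q)$. The terms containing $\nabla\chi_j$ are bounded by $C(k|u|+|G|)|u||\nabla\chi_j|$, so the identity holds with $\chi=1$. The lemma follows by dominated convergence as $k\to\infty$.
\end{proof}

\end{document}
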